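\documentclass[reqno]{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title{A short proof that Alexandrov spaces are CS sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fujioka's theorem that an Alexandrov space with its extremal stratification is a CS set.
We attach cubes of different dimensions along the strata and obtain a single extremal subset of a larger Alexandrov space, whose topology determines the stratification.
As a result, only the original theorems of Perelman--Petrunin are needed, and no relative fibration or stability theorem is used.
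\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

This note gives a new proof of the following theorem of Fujioka \cite[Theorem 1.1]{F:cs}.

\begin{thm}\label{thm:main}
A finite-dimensional Alexandrov space, equipped with its extremal stratification, is a CS set.
Moreover, one and the same link can be used at all points of the main part of a primitive extremal subset.
\end{thm}

A \textit{CS set}, in the sense of Siebenmann \cite{Si}, is a space stratified into manifolds that is locally the product of a stratum and a cone, compatibly with all the strata.
The \textit{extremal stratification} is the decomposition of an Alexandrov space according to the smallest extremal subset through each point.
Precise definitions are given in Section \ref{sec:pre}.

Let us recall the earlier work.
Perelman \cite{Per:mor} proved a fibration theorem for regular maps on Alexandrov spaces and showed that these spaces are locally conical in an inductive sense (MCS spaces).
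Perelman--Petrunin \cite{PP:ext} carried both results over to extremal subsets and deduced that the extremal strata are manifolds.
Their theorems are \textit{absolute}: they describe an extremal subset as a space in its own right, and not the way it is embedded.
A \textit{relative} fibration theorem, for the pair formed by the space and an extremal subset, was obtained later by Kapovitch \cite[\S9]{K:stab}.

Fujioka's proof of Theorem \ref{thm:main} rests on Kapovitch's theorem, extended to all extremal subsets simultaneously.
He applies it to canonical neighborhoods to obtain a chart at a regular point of a stratum, using the theory of such points from \cite{F:reg}.
He then spreads the chart along the stratum by an extremality criterion of Perelman \cite{Per:col}.

More recently, Alattar--Tadman \cite{AT} proved that every MCS space is a CS set with respect to its topological stratification.
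This is a different statement, because the extremal stratification is not determined by the topology.
For instance, the corners of a square are extremal, but a homeomorphism can move them along the boundary.

\subsection{Idea of the proof}

We change the space so that the extremal stratification becomes topologically visible.
If $X^0\subset\dots\subset X^n=X$ are the extremal skeleta, we attach to $X$ the product of $X^k$ with a cube of dimension $2(n-k)$, for every $k$.
The resulting space $Z$ has two properties.
\begin{itemize}
\item It is an extremal subset of $X\times[0,1]^{2n}$, so the absolute theorems of Perelman--Petrunin apply to it.
\item Every homeomorphism between open subsets of $Z$ preserves $X$ and all its strata, since they can be read off from the local dimension of $Z$.
\end{itemize}
Thus a conical chart of $Z$ respects the stratification automatically.
We show that a chart with the largest possible Euclidean factor restricts to the required chart of $X$.

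The only nonelementary inputs are the existence of the extremal stratification (Theorem \ref{thm:str}) and the two absolute results from which Perelman--Petrunin derived it (Theorem \ref{thm:loc}).
All of these also underlie \cite{F:cs}.
We do not invoke the relative fibration theorem, the stability theorem, canonical neighborhoods, regular points of extremal subsets, or Perelman's criterion.
The only regular map that appears is the distance function from one point.

The new ingredient is the extremal subset $Z$, although marking a subspace by attaching something to it is a familiar device in topology.
Step 2 of the proof is the argument of \cite[1.2, 3.8]{PP:ext}, a variant of which is used in \cite{F:cs}.
Maximizing the Euclidean factor, as we do in Step 3, is how the topological strata are defined in \cite{Per:mor}.
Its use for constructing CS charts, as in Steps 3 and 4, follows Handel \cite{Ha} and Alattar--Tadman \cite{AT}; we do not need their theorems.

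\step{Organization}
Section \ref{sec:pre} contains the definitions and the results quoted from \cite{PP:ext}.
Section \ref{sec:prf} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{CS sets}

We follow \cite[\S1]{Si} and \cite[\S2.1]{F:cs}.
A \textit{stratified set} is a metrizable space $X$ with closed subsets
\[\emptyset=X^{-1}\subset X^0\subset\dots\subset X^n=X,\]
called \textit{skeleta}, such that each \textit{stratum} $X_k:=X^k\setminus X^{k-1}$ has relatively open components.
It is \textit{TOP stratified} if each $X_k$ is a topological $k$-manifold without boundary, possibly empty.
An \textit{isomorphism} is a homeomorphism that matches the skeleta of equal index.

For a compact space $L$, let $C(L)$ be the open cone obtained from $L\times[0,1)$ by collapsing $L\times\{0\}$ to the vertex $o$.
We put $C(\emptyset)=\{o\}$.
If $L$ is stratified, then so is $\R^k\times C(L)$: its skeleton of index $k+1+i$ is $\R^k\times C(L^i)$ for $i\ge-1$, and the lower skeleta are empty.

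\begin{dfn}
A TOP stratified set $X$ is a \textit{CS set} if every $x\in X_k$ has an open neighborhood isomorphic to $\R^k\times C(L)$ for some compact stratified set $L$, called a \textit{link} at $x$.
\end{dfn}

Since $L$ is compact, the products of a small ball with a truncated cone form a neighborhood basis at $(0,o)$ in $\R^k\times C(L)$.
Each of them is a copy of $\R^k\times C(L)$.
Hence a chart of this form can be \textit{shrunk} into any given neighborhood of its center without changing $k$ or $L$.

\subsection{Extremal subsets}

Alexandrov spaces are assumed to be complete and finite-dimensional, with curvature bounded below; see \cite{BGP}, \cite{BBI}.
The product of two Alexandrov spaces is again an Alexandrov space.

Write $d_q=d(q,\cdot)$.
A point $p\neq q$ is \textit{critical} for $d_q$ if the right derivative of $d_q$ at $p$ is nonpositive along every shortest path issuing from $p$.

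\begin{dfn}
A closed subset $E$ of an Alexandrov space $X$ is \textit{extremal} if, for every $q\in X$, each local minimum point $p\neq q$ of $d_q|_E$ is critical for $d_q$ in $X$.
\end{dfn}

Allowing only $q\notin E$, as in \cite{F:cs}, gives the same notion.
Indeed, let $q'\neq p$ be close to $p$ on a shortest path from $p$ to $q$.
Then $p$ is a nearest point of $E$ to $q'$, so $q'\notin E$.
Moreover $d_q\le d_{q'}+d(q,q')$, with equality at $p$, so if $p$ is critical for $d_{q'}$ then it is critical for $d_q$.

\begin{lem}\label{lem:prod}
\textup{(1)} A union of extremal subsets is extremal, provided it is closed.

\textup{(2)} If $E\subset X$ and $E'\subset X'$ are extremal, then $E\times E'$ is extremal in $X\times X'$.
\end{lem}

\begin{proof}
(1) A local minimum point on the union is a local minimum point on any member containing it.

(2) We have $d_{(q,q')}^2=d_q^2+d_{q'}^2$.
If this function has a local minimum on $E\times E'$ at $(p,p')$, then $d_q|_E$ has one at $p$.
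So either $p=q$ or $p$ is critical for $d_q$.
In both cases $d_q^2$ has nonpositive right derivative along every shortest path from $p$, and the same holds for $d_{q'}^2$ at $p'$.
The two components of a shortest path in $X\times X'$ are constant-speed shortest paths, possibly constant.
Adding the two derivatives proves the claim.
\end{proof}

Every point $x\in X$ lies in a smallest extremal subset $E$, and the subsets arising in this way are called \textit{primitive}.
The \textit{main part} $\mathring E$ consists of the points for which $E$ is this smallest subset.
The next theorem defines the \textit{extremal stratification}.

\begin{thm}[{\cite[3.8]{PP:ext}}]\label{thm:str}
Let $X$ be an $n$-dimensional Alexandrov space.
The main part of a primitive extremal subset $E$ is a topological manifold, open and dense in $E$.
The unions $X_k$ of the $k$-dimensional main parts are the strata of a TOP stratification of $X$.
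Each $k$-dimensional main part is open in $X_k$, and $X_n$ is dense in $X$.
\end{thm}

The skeleton $X^k$ is closed, so it is the union of the primitive extremal subsets whose main parts have dimension $\le k$.
By Lemma \ref{lem:prod}(1), it is extremal.

\subsection{Topology of an extremal subset}

Extremal subsets need not have pure dimension, so Perelman--Petrunin use the following variant of an MCS space, denoted by $\widetilde{\mathrm{MCS}}$ in \cite[\S9]{K:stab}.

\begin{dfn}
The only \textit{generalized MCS space} of dimension $\le-1$ is the empty set.
For $m\ge0$, a metrizable space is a \textit{generalized MCS space} of dimension $\le m$ if each of its points has an open neighborhood pointed homeomorphic to $(C(N),o)$, where $N$ is a compact generalized MCS space of dimension $\le m-1$.
\end{dfn}

\begin{thm}[{\cite[\S2]{PP:ext}}]\label{thm:loc}
Let $Z$ be an extremal subset, not necessarily primitive, of an Alexandrov space $Y$.
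\begin{enumerate}
\item $Z$ is a generalized MCS space.
\item Suppose $q\in Y$ and $p\in Z\setminus\{q\}$ is not critical for $d_q$ in $Y$.
Then an open neighborhood of $p$ in $Z$ is homeomorphic to a product $V\times J$, with $J$ an open interval, in such a way that $d_q$ becomes the projection to $J$.
\end{enumerate}
\end{thm}

Part (2) is the local fibration theorem on $Z$ for a single distance function; see also the accounts in \cite[\S9]{K:stab} and \cite[\S\S3.2--3.3]{F:good}.
Neither part asserts any compatibility with $Y\setminus Z$ or with other extremal subsets.

\section{Proof of Theorem \ref{thm:main}}\label{sec:prf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be an $n$-dimensional Alexandrov space with extremal skeleta $X^k$ and strata $X_k$.
Denote by $Q_m$ the face $[0,1]^m\times\{0\}$ of the cube $[0,1]^{2n}$, and put
\begin{equation}\label{eq:Z}
Y:=X\times[0,1]^{2n},\qquad Z:=\bigcup_{k=0}^nX^k\times Q_{2(n-k)}\subset Y.
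\end{equation}
We identify $X$ with $X\times Q_0\subset Z$ (see Figure \ref{fig:Z}).
The subsets $\{0\}$ and $[0,1]$ are extremal in $[0,1]$.
Hence Lemma \ref{lem:prod} shows that $Z$ is extremal in $Y$.

\begin{figure}[h]
\centering
\begin{tikzpicture}
\draw[fill=gray!20](0,0)rectangle(-1,1);
\draw[fill=gray!20](4,0)rectangle(5,1);
\draw[thick](0,0)--node[below]{$X$}(4,0);
\node at(-0.5,0.5){$Q_2$};
\node at(4.5,0.5){$Q_2$};
\fill(0,0)circle(1.5pt);
\fill(4,0)circle(1.5pt);
\end{tikzpicture}
\caption{The space $Z$ when $X$ is a segment.}\label{fig:Z}
\end{figure}

Call $z,z'\in Z$ \textit{equivalent} if some homeomorphism between open subsets of $Z$ sends $z$ to $z'$, and let $[z]$ be the class of $z$.
Call a subset of $Z$ \textit{invariant} if it is a union of classes, that is, if all such homeomorphisms preserve it.
Unions, intersections and closures of invariant subsets are invariant.

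\step{Step 1}
We show that every skeleton $X^k$, including $X$ itself, is invariant.

The space $Z$ is the disjoint union of the sets $P_k:=X_k\times Q_{2(n-k)}$, and $P_k$ is a manifold of dimension $2n-k$, possibly with boundary.
Since $X^{k-1}$ is closed, a small open neighborhood of a point of $P_k$ is contained in $P_k\cup\dots\cup P_n$.
It is therefore a countable union of compact sets of dimension $\le2n-k$, and it contains a nonempty open subset of $P_k$.
By the sum theorem \cite[Theorem III 2]{HW}, its topological dimension is $2n-k$.

Thus $P_k$ is the set of points where $Z$ has local dimension $2n-k$, and so it is invariant.
Since $P_n=X_n$ is dense in $X$, the sets $X=\overline{P_n}$ and $X_k=X\cap P_k$ are invariant, and hence so are the skeleta.

\step{Step 2}
We show that for every $x\in X$, the closure $F$ of $[x]$ is an extremal subset of $X$.

The set $F$ is invariant, and it lies in $X$ by Step 1.
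Let $q\in X$, and suppose that $p\in F\setminus\{q\}$ is not critical for $d_q$ in $X$.
Then it is not critical in $Y$ either, because $X$ is isometrically embedded in $Y$.
Take a product neighborhood $V\times J$ of $p$ in $Z$ as in Theorem \ref{thm:loc}(2), and write $p=(v,t)$.
The homeomorphisms of $J$ act transitively on $J$, so $\{v\}\times J\subset[p]\subset F$.
As $d_q$ is the $J$-coordinate, $p$ is not a local minimum point of $d_q|_F$.

\step{Step 3}
Let $E$ be a primitive extremal subset of $X$ and let $x\in\mathring E\subset X_k$.
We find a conical chart of $Z$ at $x$ whose axis is the stratum.

Consider homeomorphisms onto open neighborhoods $U$ of $x$ in $Z$ of the form
\[h:\R^j\times C(N)\to U,\qquad h(0,o)=x,\]
where $N$ is a compact generalized MCS space.
By Theorem \ref{thm:loc}(1) there is one with $j=0$, and always $j\le\dim Z\le2n$.
Choose $h$ with $j$ maximal.
Since $\mathring E$ is open in $X^k$, we may shrink the chart so that $X^k\cap U\subset\mathring E$.

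Let $A:=h(\R^j\times\{o\})$ be the axis; it is closed in $U$.
Translations of $\R^j$ show that $A\subset[x]$.
On the other hand, $U\setminus A$ is homeomorphic to $\R^{j+1}\times N$.
So each point of $U\setminus A$ is the center of a chart $\R^{j+1}\times C(N')$, with $N'$ a compact generalized MCS space.
If such a point were equivalent to $x$, we could shrink its chart and move it to $x$, contradicting the maximality of $j$.
Hence $[x]\cap U=A$.

Now $[x]\subset X^k$ by Step 1.
Also $E\subset\overline{[x]}$ by Step 2, because $E$ is the smallest extremal subset containing $x$.
Therefore
\begin{equation}\label{eq:axis}
A=[x]\cap U\subset X^k\cap U\subset\mathring E\cap U\subset\overline{[x]}\cap U=A,
\end{equation}
and all these sets coincide.
In particular, $A$ is open in the $k$-manifold $\mathring E$, so $j=k$.

\step{Step 4}
We restrict the chart $h$ to $X$.
For $-1\le i\le n-k-1$, set
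\[L^i:=\{\nu\in N\mid h(0,\nu,1/2)\in X^{k+1+i}\},\qquad L:=L^{n-k-1}.\]
These sets are compact, and $L^{-1}=\emptyset$ by \eqref{eq:axis}.
For each $\nu\in N$, translations of $\R^k$ and reparametrizations of the radial coordinate show that $h(\R^k\times\{\nu\}\times(0,1))$ lies in a single class.
The skeleta are invariant, so
\[h^{-1}(X^{k+1+i})=\R^k\times C(L^i)\qquad(-1\le i\le n-k-1).\]
Moreover $U$ misses $X^{k-1}$.
Thus $h$ restricts to a homeomorphism
\begin{equation}\label{eq:chart}
\R^k\times C(L)\to U\cap X
\end{equation}
that matches the skeleta.
For $i\ge0$, it identifies $\R^k\times(L^i\setminus L^{i-1})\times(0,1)$ with an open subset of the manifold $X_{k+1+i}$.
Hence $L^i\setminus L^{i-1}$ is locally connected, and its components are open.
So $L$ is a compact stratified set and \eqref{eq:chart} is an isomorphism.
This proves that $X$ is a CS set.

Finally, let $y$ be another point of $\mathring E$.
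By \eqref{eq:axis} applied to $y$, the class $[y]$ contains a neighborhood of $y$ in $X^k$.
This neighborhood meets $[x]$, since $y\in E\subset\overline{[x]}$ and $[x]\subset X^k$.
Thus some homeomorphism between open subsets of $Z$ sends $x$ to $y$.
It preserves the skeleta by Step 1, so it carries a shrunken copy of \eqref{eq:chart} to a chart at $y$ with the same link $L$.
\end{proof}

\begin{rem}
As in \cite{F:cs}, we do not claim that the strata of the link are manifolds.
Siebenmann's definition does not require this.
\end{rem}

\end{document}
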